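\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\spnewtheorem{prop}{Property}{\bfseries}{\itshape}

\begin{document}
\title{A Greedy C-Planarity Test for Embedded Flat Clustered Graphs with Two Vertices per Cluster on Each Face}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Greedy C-Planarity Test}
\institute{}
\maketitle

\begin{abstract}
Chimani, Di Battista, Frati, and Klein proved that $c$-planarity can be decided in cubic time for embedded flat clustered graphs in which no face has three vertices of one cluster. We give a short proof, based on a variant of Kruskal's algorithm.
\end{abstract}

\section{Introduction}

A \emph{flat clustered graph} $C$ is a graph $G$ whose vertex set is partitioned into \emph{clusters}. It is \emph{$c$-planar} if $G$ has a planar drawing in which the clusters can be surrounded by pairwise disjoint discs as follows: the disc $R_\alpha$ of a cluster $\alpha$ contains the induced subgraph $G[\alpha]$, its boundary is crossed once by each edge leaving $\alpha$, and it meets no other vertex or edge. We say that $C$ is \emph{embedded} if the drawing has to realize a given planar embedding of $G$.

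The study of $c$-planarity was started by Feng, Cohen, and Eades~\cite{fce}, who solved the case of connected clusters. For embedded flat clustered graphs, efficient tests were then found when each cluster induces at most two components~\cite{jjkl} and when each face has at most five vertices~\cite{df}. The latter result also has a short proof by matroid intersection~\cite{fkmp}.

Chimani, Di Battista, Frati, and Klein~\cite{cdfk} gave a cubic-time test for faces of any size, provided that each face has at most two vertices of each cluster. Their algorithm applies four tests and eight simplifications, supported by a structure theory of ``$\alpha$-donuts'', and ends with a call to the algorithm of~\cite{df}. Later, Fulek and T\'oth~\cite{ft} solved the general $c$-planarity problem in polynomial time, and Bl\"asius, Fink, and Rutter~\cite{bfr} obtained a faster algorithm, quadratic on flat instances. As an embedding can be enforced by local gadgets~\cite{degg}, this yields a second proof of the theorem of~\cite{cdfk}, with a better time bound. That proof goes through synchronized planarity, SPQR-trees, and PQ-trees.

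\subsubsection*{Contribution and outline.}
We prove the theorem of~\cite{cdfk} with one greedy rule. As in that paper, we look for spanning trees of the clusters that do not cross each other. We give every candidate edge a \emph{signature}, which lists with alternating signs the sizes of its breadth-first layers in the graph of crossings. The new observation is that in every solution the trees are \emph{minimum} spanning trees with respect to signatures, and that ties can be resolved at will. A variant of Kruskal's algorithm~\cite{kruskal} therefore finds a solution. No donuts, simplifications, or other $c$-planarity algorithms are needed.

Several ingredients come from earlier work, and we prove them again where they are used. The spanning-tree formulation is from~\cite{df,cdfk}. Property~\ref{pr:distinct}, Lemma~\ref{le:one}, and the breadth-first layers (``conflicting structures'') are from~\cite{cdfk}. The step in Lemma~\ref{le:step} and the swap in Lemma~\ref{le:exchange} appear there for donuts, in the proofs of Simplifications~8 and~5, respectively.

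Section~\ref{se:prelim} reduces the problem to finding spanning trees, Section~\ref{se:outline} states the algorithm, Section~\ref{se:analysis} proves it correct, and Section~\ref{se:conclusions} concludes.

\section{Saturators, Gaps, and Spanning Trees}\label{se:prelim}

Let $C$ be an embedded flat clustered graph of size $n$ with at most two vertices per cluster on each face. As in~\cite{cdfk}, the embedding is a rotation system and each face is bounded by one closed walk, so $G$ is connected. (Remark~\ref{re:disconnected} covers disconnected plane graphs.)

We view a face $f$ as a disc, with the vertex occurrences of its boundary walk placed around the circle. A \emph{pair} of $f$ consists of two vertices on $f$ that are in the same cluster; pairs of different faces count as different. A \emph{con-edge} for the pair $\{u,v\}$ is a chord of the disc from an occurrence of $u$ to an occurrence of $v$. Two con-edges \emph{cross} if they lie in the same face and their ends alternate. A \emph{saturator} is a set $S$ of pairwise non-crossing con-edges such that each cluster induces a connected subgraph of $G+S$.

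\begin{lemma}[Di Battista and Frati~\cite{df}]\label{le:saturator}
$C$ is $c$-planar if and only if (a) for some choice of the outer face of $G$, and for every cluster $\alpha$, all vertices outside $\alpha$ lie in the outer face of $G[\alpha]$, and (b) $C$ has a saturator.
\end{lemma}

\begin{proof}
A $c$-planar drawing clearly satisfies (a). While the part of the drawing inside a disc $R_\alpha$ is disconnected, join two of its components by a crossing-free arc in $R_\alpha$, and slide the ends of the arc along edges to vertices of $\alpha$. The discs are disjoint, so these arcs give a saturator.

Conversely, let $S$ be an inclusion-minimal saturator. It creates no new cycle within a cluster, so (a) holds for $G+S$ as well. Take as $R_\alpha$ a thin neighborhood of the union of $(G+S)[\alpha]$ and its bounded faces.\qed
\end{proof}

Our next aim is to keep at most one con-edge per pair. If $G$ is biconnected there is nothing to do, since no vertex occurs twice on a face.

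In general, the occurrences of a vertex $w$ on $f$ cut the circle into open arcs, the \emph{gaps} of $w$. A chord between two occurrences of $w$ is a closed curve in the plane that meets $G$ only in $w$ and has the two parts of the boundary walk on opposite sides. Hence each other vertex on $f$ has all its occurrences in one gap of $w$. We say that $w$ \emph{separates} two other vertices if they lie in different gaps of $w$. We use two facts.

\begin{itemize}
\item[(F1)] If $w\notin\{x,y\}$ does not separate the pair $\{x,y\}$, then each con-edge for $\{x,y\}$ has all occurrences of $w$ on the same side. Indeed, both its ends are in one gap of $w$.
\item[(F2)] If $x$ lies in the gap $\Gamma$ of $w$, then $w$ and all vertices outside $\Gamma$ lie in one gap of $x$. Indeed, the complement of $\Gamma$ is an arc with no occurrence of $x$.
\end{itemize}

Call a pair $\{x,y\}$ of $f$ \emph{forced} if some vertex $w$ on $f$ separates it. Then $x$ and $y$ are on opposite sides of a closed curve in $f\cup\{w\}$, and $w$ is not in their cluster, which already has two vertices on $f$. Hence \emph{every saturator contains a con-edge for every forced pair}.

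\begin{lemma}\label{le:forced}
In $O(n^2)$ time one can choose pairwise non-crossing con-edges, one for each forced pair, or find that this is impossible.
\end{lemma}

\begin{proof}
We treat each face separately, using the standard encoding of an ordered choice in 2-SAT. For each vertex $u$ of a forced pair $\{u,v\}$, list its occurrences $u_1,\dots,u_d$ clockwise, starting from $v$. Let gap $0$ of $u$ be the one containing $v$, and for $1\le i<d$ let gap $i$ be the one between $u_i$ and $u_{i+1}$. For $1\le i<d$, a variable $p(u,i)$ states that the chosen con-edge ends at one of $u_1,\dots,u_i$. Let $p(u,0)$ be the constant false. With the clauses $p(u,i)\Rightarrow p(u,i+1)$, truth assignments correspond to choices of con-edges. It suffices to show that whether the con-edges of two pairs $\{u,v\}$ and $\{x,y\}$ cross depends on at most two variables, since every condition on two variables can be written in 2-CNF.

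Call one of these four vertices \emph{active} if it separates the other pair. By (F1), the occurrence chosen for an inactive vertex is irrelevant. Suppose that $u$ is active, with $x$ and $y$ in its gaps $i<j$. Each con-edge for $\{x,y\}$ cuts off exactly $u_{i+1},\dots,u_j$ from the other occurrences of $u$. So the choice at $u$ matters only through $p(u,i)$ and $p(u,j)$.

If $i>0$, then $v$, $x$, and $y$ lie in three different gaps of $u$. By (F2) they are all inactive, and we are done. We may thus assume that $i=0$, and likewise for every active vertex, so that each active vertex contributes one variable. By (F2), the vertex of $\{x,y\}$ in gap $j$ of $u$ is inactive. In other words, if one pair has an active vertex, then the other pair has at most one. So at most two vertices are active.

A face of length $\ell$ gives $O(\ell^2)$ clauses, which can be written down in $O(\ell^2)$ time, and 2-SAT is solvable in linear time~\cite{apt}.\qed
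\end{proof}

If the choice in Lemma~\ref{le:forced} is impossible, then $C$ has no saturator. Otherwise, we \emph{keep} the chosen con-edges. For each unforced pair we also keep one con-edge that crosses none of those chosen for the forced pairs, if there is one.

Let $A$ be the multigraph formed by the kept con-edges and by the edges of all graphs $G[\alpha]$. We identify $A$ with its edge set; each edge belongs to one cluster. A \emph{solution} is a set $S\subseteq A$ that consists of a spanning tree of each cluster and has no two crossing edges.

\begin{lemma}\label{le:reduction}
$C$ has a saturator if and only if $A$ has a solution.
\end{lemma}

\begin{proof}
The con-edges in a solution form a saturator. Conversely, let $S$ be a minimal saturator. By (F1),
\begin{itemize}
\item[$(*)$] a con-edge for an unforced pair crosses either all or none of the con-edges for any other given pair.
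\end{itemize}
As $S$ uses all forced pairs, a con-edge of $S$ for an unforced pair crosses no con-edge for a forced pair. Hence every pair used by $S$ has a kept con-edge. Replace each element of $S$ by the kept con-edge for its pair. By construction, no crossing involves a forced pair. By two applications of $(*)$, no crossing involves two unforced pairs. We thus have a saturator contained in $A$. Adding it to $G$ and taking a spanning tree of each cluster gives a solution.\qed
\end{proof}

\begin{remark}
The arXiv version of~\cite{cdfk} handles repeated occurrences by a deletion rule instead. That rule can fail if two pairs both contain cut vertices. On the path $(x,u,y,v)$ with clusters $\{x,y\}$ and $\{u,v\}$, which is $c$-planar, the rule as stated deletes both con-edges for $\{u,v\}$. This is why we use Lemma~\ref{le:forced}.
\end{remark}

The \emph{conflict graph} $K_A$ has the edges of $A$ as its vertices, two of them being adjacent if they cross. We write $K(e)\subseteq A$ for the connected component of $K_A$ that contains $e$. From now on we need only two properties.

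\begin{prop}\label{pr:distinct}
The edges in a component of $K_A$ belong to distinct clusters.
\end{prop}

\begin{prop}\label{pr:even}
Two cycles of $A$ in different clusters have an even number of crossing pairs of edges.
\end{prop}

The first holds because crossing edges lie in the same face, where at most one con-edge per cluster was kept. The second follows from the Jordan curve theorem, as the cycles are simple closed curves with no common vertex and two chords cross at most once.

\section{Algorithm Outline}\label{se:outline}

For $e\in A$, let the \emph{layer} $L_i(e)$ be the set of edges at distance exactly $i$ from $e$ in $K_A$. The \emph{signature} of $e$ is the vector of length $|A|$
\[
\sigma(e)=\bigl(\,|L_1(e)|,\ -|L_2(e)|,\ |L_3(e)|,\ -|L_4(e)|,\ \dots\bigr).
\]
Signatures are computed once and are compared lexicographically.

Algorithm~\ref{alg} maintains a set $X$ of selected edges and a set $U$ of undecided edges. Like Kruskal's algorithm, it takes a smallest undecided edge $e$ and selects it unless this closes a cycle. It then extends this decision to all of $K(e)$ by selecting every second layer.

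\begin{algorithm}[htb]
\caption{Testing whether $A$ has a solution.}\label{alg}
\begin{algorithmic}[1]
\State $X:=\emptyset$; $U:=A$
\While{$U\neq\emptyset$}
  \State let $e$ be any edge of $U$ with smallest signature
  \If{$X+e$ has no cycle}
    \State $X:=X\cup L_0(e)\cup L_2(e)\cup\cdots$
  \Else
    \State $X:=X\cup L_1(e)\cup L_3(e)\cup\cdots$
  \EndIf
  \State $U:=U\setminus K(e)$
\EndWhile
\State accept if $X$ is a solution, and reject otherwise
\end{algorithmic}
\end{algorithm}

\section{Algorithm Analysis}\label{se:analysis}

In the next three lemmata, $S$ is a fixed solution. For $g'\in A\setminus S$, let $Z(g')$ be the unique cycle of $S+g'$. We write $g\to g'$ if $g\in S$, $g'\notin S$, and $g$ lies on $Z(g')$. In this case $g$ and $g'$ belong to the same cluster, and exchanging $g$ for $g'$ gives another spanning tree of that cluster.

\begin{lemma}\label{le:one}
If $g$ crosses $h$, then exactly one of $g$ and $h$ is in $S$.
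\end{lemma}

\begin{proof}
They are not both in $S$. Suppose that neither is. Since edges of $S$ do not cross, each crossing between $Z(g)$ and $Z(h)$ involves $g$ or $h$. By Property~\ref{pr:distinct}, the only such crossing is that of $g$ with $h$. This contradicts Property~\ref{pr:even}.\qed
\end{proof}

The same argument carries an exchange across a crossing and reverses its direction.

\begin{lemma}\label{le:step}
If $g\to g'$ and $h$ crosses $g$, then some edge $h'$ crosses $g'$ and satisfies $h'\to h$.
\end{lemma}

\begin{proof}
Since $g\in S$, we have $h\notin S$. The cycles $Z(g')$ and $Z(h)$ cross where $g$ crosses $h$, so by Property~\ref{pr:even} they have a second crossing. Let $h'$ be the edge of $Z(h)$ involved in it. By Property~\ref{pr:distinct}, $h$ crosses no edge of $Z(g')$ other than $g$, so $h'\neq h$. Hence $h'\in S$ and $h'\to h$. The edge of $Z(g')$ crossed by $h'$ is then not in $S$, so it is $g'$.\qed
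\end{proof}

Repeating this step layer by layer gives the main lemma. We write $\triangle$ for symmetric difference.

\begin{lemma}\label{le:exchange}
If $e\to e'$, then $\sigma(e)\le\sigma(e')$. If moreover $\sigma(e)=\sigma(e')$, then $S\mathbin{\triangle}(K(e)\cup K(e'))$ is a solution.
\end{lemma}

\begin{proof}
Call layer $i$ \emph{matched} if there is a bijection $g\mapsto g'$ from $L_i(e)$ to $L_i(e')$ such that always $g\to g'$ if $i$ is even, and always $g'\to g$ if $i$ is odd. Such a bijection preserves clusters. Layer $0$ is matched. Suppose that layers $0,\dots,i$ are matched, so that the signatures agree in their first $i$ entries.

Let $i$ be even. Each $h\in L_{i+1}(e)$ crosses some $g\in L_i(e)$, and $g\to g'$ with $g'\in L_i(e')$. Lemma~\ref{le:step} gives an edge $h'$ that crosses $g'$ and satisfies $h'\to h$. By Property~\ref{pr:distinct}, the cluster of $h$ and $h'$ does not occur in layers $0,\dots,i$ of $e$, and hence does not occur in layers $0,\dots,i$ of $e'$. Therefore $h'\in L_{i+1}(e')$. Different edges $h$ belong to different clusters, so $h\mapsto h'$ is injective. Thus
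\[
|L_{i+1}(e)|\le |L_{i+1}(e')|,
\]
and in case of equality layer $i+1$ is matched. For odd $i$, the same argument with the roles of $e$ and $e'$ interchanged gives
\[
-|L_{i+1}(e)|\le -|L_{i+1}(e')|,
\]
and again layer $i+1$ is matched in case of equality.

Consequently, either $\sigma(e)$ is smaller in the first entry where the signatures differ, or the signatures are equal and all layers are matched. In the latter case let $S'=S\mathbin{\triangle}(K(e)\cup K(e'))$. By Property~\ref{pr:distinct}, each cluster that occurs in $K(e)\cup K(e')$ has exactly two edges there, and these are matched to each other. Its tree undergoes a single exchange and so remains a spanning tree. Finally, two crossing edges lie in the same component of $K_A$, and exactly one of them is in $S$ by Lemma~\ref{le:one}. So exactly one of them is in $S'$.\qed
\end{proof}

\begin{lemma}\label{le:greedy}
Algorithm~\ref{alg} accepts if and only if $A$ has a solution.
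\end{lemma}

\begin{proof}
The algorithm accepts only if it has found a solution. Conversely, assume that a solution exists. We show that at all times some solution $S$ satisfies $S\setminus U=X$. This is true at the start, and at the end it says that $X$ is a solution. Note that $U$ is always a union of components of $K_A$.

Let $e$ be the edge picked in an iteration. If $X+e$ has a cycle, then $e\notin S$, because $S$ is a forest containing $X$.

If $X+e$ has no cycle, we can arrange that $e\in S$. Indeed, if $e\notin S$, then $Z(e)$ has an edge $g$ outside $X+e$. We have $g\in S\setminus X\subseteq U$ and $g\to e$. Lemma~\ref{le:exchange} and the choice of $e$ give $\sigma(g)=\sigma(e)$. So we may replace $S$ by the solution $S\mathbin{\triangle}(K(g)\cup K(e))$, which contains $e$ and agrees with $S$ outside $U$.

By Lemma~\ref{le:one}, $S\cap K(e)$ is the union of the even layers of $e$ if $e\in S$, and of the odd layers otherwise. In both cases this is exactly the set added to $X$.\qed
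\end{proof}

\begin{theorem}\label{th:main}
Let $C$ be an embedded flat clustered graph in which each face has at most two vertices of each cluster. Whether $C$ is $c$-planar can be decided in $O(|C|^3)$ time.
\end{theorem}

\begin{proof}
We check condition (a) of Lemma~\ref{le:saturator} and make the choice of Lemma~\ref{le:forced}, rejecting if either fails. We then construct $A$ and run Algorithm~\ref{alg}. The answer is correct by Lemmata~\ref{le:saturator}, \ref{le:reduction}, and~\ref{le:greedy}.

Condition (a) takes $O(n)$ time for each of the $O(n^2)$ choices of an outer face and a cluster. To construct $A$, we compare each of the $O(n^2)$ con-edges with the $O(n)$ con-edges chosen for forced pairs. There are $O(n)$ pairs, so $|A|=O(n)$ and $K_A$ has size $O(n^2)$. One breadth-first search from each vertex of $K_A$ gives all signatures in $O(n^3)$ time. Finally, each of the $O(n)$ iterations of Algorithm~\ref{alg} takes $O(n^2)$ time, as does the final check.\qed
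\end{proof}

\begin{remark}\label{re:disconnected}
One may also allow $G$ to be disconnected, with the relative positions of its components prescribed. Lemma~\ref{le:saturator} and its proof remain valid if con-edges are read as arcs in faces, and condition (b) reduces to the connected case as follows.

Let $F$ be the set of pairs whose vertices share no block of $G$. Such a pair of a face $f$ is separated by a closed curve that lies in $f$, except for at most one vertex of another cluster. So its vertices share no other face, and every saturator uses the pair. It is possible in linear time to extend a plane embedding of a subgraph to the whole graph, or to report that no extension exists~\cite{pep}. Apply this to $G\subseteq G+F$. Reject if it fails, and otherwise let $G'$ be the resulting plane graph.

A saturator of $G'$ together with $F$ is a saturator of $G$. Conversely, let $S$ be a minimal saturator of $G$. We insert its arcs for pairs outside $F$ into $G'$ one at a time, each in its original face $f$ of $G$. The ends $u,v$ of such an arc are non-adjacent and share a block. The face $\Delta$ of this block that contains $f$ is bounded by a cycle $Z$ through $u$ and $v$, and $f$ is the only face of $G$ in $\Delta$ incident to both. If $u$ and $v$ could not be joined in $\Delta$, the current graph would have a path through $\Delta$, avoiding $u$ and $v$, between the two components of $Z-\{u,v\}$. The same path runs through $\Delta$ in $G+S$, where it would cross the arc $uv$. Hence $G'$ has a saturator.

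No pair of $G'$ joins two components. So $G'$ has a saturator if and only if every cluster lies within one component and every component has a saturator, which can then be drawn close to that component. Each component still has at most two vertices per cluster on each face, so the test above applies to it.
\end{remark}

\section{Conclusions}\label{se:conclusions}

With at most two vertices per cluster on each face, non-crossing spanning trees of the clusters can be found greedily, in an order that depends only on the conflict graph. The argument uses nothing about $A$ beyond Properties~\ref{pr:distinct} and~\ref{pr:even}. The first of these can fail once a face has three vertices of one cluster, and we do not know whether a comparably simple rule exists in that case.

\begin{thebibliography}{11}

\bibitem{pep}
Angelini, P., Di Battista, G., Frati, F., Jel\'inek, V., Kratochv\'il, J., Patrignani, M., Rutter, I.: Testing planarity of partially embedded graphs. ACM Trans. Algorithms 11(4), article 32 (2015)

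\bibitem{apt}
Aspvall, B., Plass, M.F., Tarjan, R.E.: A linear-time algorithm for testing the truth of certain quantified Boolean formulas. Inf. Process. Lett. 8(3), 121--123 (1979)

\bibitem{bfr}
Bl\"asius, T., Fink, S.D., Rutter, I.: Synchronized planarity with applications to constrained planarity problems. ACM Trans. Algorithms 19(4), article 34 (2023)

\bibitem{cdfk}
Chimani, M., Di Battista, G., Frati, F., Klein, K.: Advances on testing c-planarity of embedded flat clustered graphs. In: Graph Drawing (GD 2014). Springer (2014). arXiv:1408.2595

\bibitem{degg}
Da Lozzo, G., Eppstein, D., Goodrich, M.T., Gupta, S.: Subexponential-time and FPT algorithms for embedded flat clustered planarity. arXiv:1803.05465 (2018)

\bibitem{df}
Di Battista, G., Frati, F.: Efficient c-planarity testing for embedded flat clustered graphs with small faces. J. Graph Algorithms Appl. 13(3), 349--378 (2009)

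\bibitem{fce}
Feng, Q.W., Cohen, R.F., Eades, P.: Planarity for clustered graphs. In: ESA 1995. LNCS, vol. 979, pp. 213--226. Springer (1995)

\bibitem{fkmp}
Fulek, R., Kyn\v{c}l, J., Malinovi\'c, I., P\'alv\"olgyi, D.: Clustered planarity testing revisited. Electron. J. Combin. 22(4), P4.24 (2015)

\bibitem{ft}
Fulek, R., T\'oth, C.D.: Atomic embeddability, clustered planarity, and thickenability. J. ACM 69(2), article 13 (2022)

\bibitem{jjkl}
Jel\'inek, V., Jel\'inkov\'a, E., Kratochv\'il, J., Lidick\'y, B.: Clustered planarity: Embedded clustered graphs with two-component clusters. In: Graph Drawing (GD 2008). Springer (2009)

\bibitem{kruskal}
Kruskal, J.B.: On the shortest spanning subtree of a graph and the traveling salesman problem. Proc. Amer. Math. Soc. 7, 48--50 (1956)

\end{thebibliography}
\end{document}
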